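\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\N}{{\mathbb N}}
\newcommand{\nn}{\N[\frac{1}{4}]}
\newcommand{\ep}{\epsilon}
\newcommand{\dd}{\Delta}
\newcommand{\pp}{{\mathcal P}}
\newcommand{\bo}{\partial}
\newcommand{\ra}{\rightarrow}

\begin{document}

\title[Tame paths and quasi-isometry invariance]
{Tame paths and the quasi-isometry invariance of tame filling inequalities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Brittenham and Hermiller that intrinsic and extrinsic tame filling inequalities are quasi-isometry invariants. The proof rests on the fact that continuity can be dropped from the definition: up to additive constants, a van Kampen diagram has a tame homotopy exactly when each of its vertices lies on some tame edge path from the basepoint to the boundary.

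The same tools give brief proofs of Hayes's bound for intrinsic tame filling inequalities, and of the existence of tame filling inequalities for stackable groups.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction and definitions}\label{sec:intro}

\subsection{Overview}

A filling invariant of a finitely presented group records how large or complicated its van Kampen diagrams must be. The diameter functions, for example, bound the height of a diagram. Here height means distance from the basepoint, measured either in the diagram (intrinsically) or in the Cayley graph (extrinsically). In~\cite{BH1}, Brittenham and Hermiller introduced tame filling inequalities, motivated by the tame combings of Mihalik and Tschantz~\cite{MT}. These ask that a diagram be swept out by a continuous family of paths from the basepoint to the boundary, none of which comes back down to height $n$ after climbing above $f(n)$. Precise definitions are in Subsection~\ref{subsec:def}.

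Our purpose is to give a simpler proof of their principal theorem on these inequalities, \cite[Theorem~7.1]{BH1} (see also \cite[Theorem~6.1]{BH2}).

\smallskip

\noindent{\bf Theorem~\ref{thm:qi}.} {\em
Let $G$ and $H$ be quasi-isometric groups with finite presentations $\pp$ and $\pp'$. An extrinsic tame filling inequality for $(G,\pp)$ gives one for $(H,\pp')$, with a Lipschitz equivalent function. The same holds for intrinsic tame filling inequalities, once all relators up to a sufficiently large length have been added to $\pp'$.
}

\smallskip

The proof in~\cite{BH1} carries a homotopy through four successive diagrams, with separate intrinsic and extrinsic estimates and a separate argument for finite groups. What comes out is a homotopy of a relaxed kind. It is converted to the required kind by \cite[Propositions~3.4 and~3.6]{BH1}, which use geodesic normal forms, a third kind of homotopy, and a further gluing of diagrams. Each half of the theorem can also be reached by another route. The extrinsic half follows from Hermiller and Meier's invariance theorem for radial tameness functions~\cite[Theorem~A]{HM}, by way of the same conversion. The intrinsic half can be obtained from the invariance of the intrinsic diameter function~\cite{Ge,BR} and the later theorem of Hayes~\cite{Ha} that this function is equivalent to an intrinsic tame filling function. Hayes notes that his method does not settle the extrinsic analog.

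In our proof no homotopy is transported. In Section~\ref{sec:views} we show that tameness is a property of the 1-skeleton, which can be checked one vertex at a time.

\smallskip

\noindent{\bf Proposition~\ref{prop:views}$'$.} {\em
Up to additive constants in the argument and value of $f$, a van Kampen diagram has an $f$-tame homotopy if and only if each of its vertices lies on an $f$-tame edge path from the basepoint to the boundary.
}

\smallskip

\noindent No compatibility is required among these paths. A minimum spanning tree for the height function organizes them, and collapsing the diagram onto that tree produces the homotopy. In Section~\ref{sec:qi}, Theorem~\ref{thm:qi} then reduces to two facts about a single path: it stays tame, for an equivalent function, when bounded detours are inserted, and it stays tame when closed subpaths are removed. The argument treats the two heights together, uses no normal forms, and does not distinguish finite groups from infinite ones.

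Several ingredients are borrowed. The icicles of a spanning tree, and the homotopy obtained by collapsing onto the tree, are due to Hayes~\cite[Sections~3 and~4]{Ha}, who applies them to trees of intrinsic geodesics. The greedy construction of minimum spanning trees is Kruskal's~\cite{Kr}. Relabeling a diagram and surrounding it by a collar is the standard way to move it across a quasi-isometry~\cite{Al,BR}, and is also used in~\cite{BH1}. Our blank edges are the 0-edges of Ol'shanskii~\cite[\S 11]{Ol}. What we add is the path criterion, its proof by minimum spanning trees, and its use for Theorem~\ref{thm:qi}. Beyond van Kampen's lemma and elementary plane topology, everything needed is proved here.

Section~\ref{sec:apps} is not needed for Theorem~\ref{thm:qi}. There we shorten the proof of Hayes's theorem, and use it to dispense with the added relators. We also recover the result of \cite[Section~4]{BH1} that stackable groups satisfy tame filling inequalities, with recursive functions in the algorithmically stackable case.

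\subsection{Notation}

As in~\cite{BH1}, presentations $\pp=\langle A\mid R\rangle$ are finite and symmetrized. Thus $A$ is closed under inversion, no letter of $A$ represents the identity $\ep$, and $R$ is a set of nonempty words, not necessarily reduced, closed under inversion and cyclic permutation. A word is {\em null} if it represents $\ep$, and $l(w)$ is the length of $w$. We write $\pp_L$ for $\pp$ with all nonempty null words of length at most $L$ added as relators. The letter $\zeta$ denotes an integer, at least 2, that bounds the lengths of the relators of the presentation under discussion.

A {\em van Kampen diagram} $\dd$ for a null word $w$ consists of a finite connected plane graph $\dd^1$, with directed edges labeled by $A$, together with its bounded faces as 2-cells. Each bounded face reads a relator, and the outer boundary circuit reads $w$ counterclockwise from a basepoint $*$. None of these circuits need be simple. The complex $\dd$ is contractible, and its frontier $\bo\dd$ in the plane is the subgraph traced by the outer circuit. We write $\pi_\dd$ for the label-preserving map from $\dd$ to the Cayley complex that sends $*$ to $\ep$. See~\cite{LS} for background.

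The functions $f,g,\dots$ are nondecreasing functions $\nn\ra\nn$, where $\nn=\{0,\frac14,\frac12,\dots\}$. They are {\em Lipschitz equivalent} if, for some $C$ and all $n$, we have $f(n)\le Cg(Cn+C)+C$ and $g(n)\le Cf(Cn+C)+C$. A {\em rescaling} of $f$ is a function $n\mapsto af(bn+c)+d$ with integers $a,b\ge1$ and $c,d\ge0$. Every rescaling of $f$ is Lipschitz equivalent to $f$, and a rescaling of a rescaling is a rescaling. We abbreviate
\[
f^+(n):=f(n+\zeta)+\zeta .
\]

\subsection{Tame filling inequalities: Definitions}\label{subsec:def}

The definitions in this subsection are those of~\cite{BH1}. In a 2-complex with a base vertex, the {\em coarse distance} to a vertex is its distance from the base vertex in the 1-skeleton. On an open edge it is $\frac12$ more than the smaller of the values at the endpoints. On an open 2-cell it is $\frac14$ less than the largest value on an open edge of the boundary of that cell.

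The {\em intrinsic height} of a point $x\in\dd$ is the coarse distance from $*$ to $x$ in $\dd$. Its {\em extrinsic height} is the coarse distance from $\ep$ to $\pi_\dd(x)$ in the Cayley complex. For either height $h$, the values at adjacent vertices are integers differing by at most 1, and
\begin{equation}\label{eq:cell}
|h(x)-h(y)|\le\zeta\quad\text{whenever $x$ and $y$ lie in a common closed cell.}
\end{equation}

\begin{definition}
A {\em van Kampen homotopy} of $\dd$ is a continuous map $\Psi:\bo\dd\times[0,1]\ra\dd$ such that each path $\Psi(p,\cdot)$ runs from $*$ to $p$, is constant if $p=*$, and lies in $\dd^1$ if $p$ is a vertex. It is {\em $f$-tame} for the height $h$ if
\[
h(\Psi(p,s))\le f(h(\Psi(p,t)))\quad\text{for all $p\in\bo\dd$ and $0\le s<t\le1$.}
\]
The pair $(G,\pp)$ satisfies an {\em intrinsic} [resp.\ {\em extrinsic}] {\em tame filling inequality} for $f$ if every null word has a van Kampen diagram with a van Kampen homotopy that is $f$-tame for the intrinsic [resp.\ extrinsic] height.
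\end{definition}

\section{Combinatorial views of tameness}\label{sec:views}

In this section $\dd$ is a fixed van Kampen diagram and $h$ is either of its heights. We introduce two substitutes for a tame homotopy. The first is easy to transport.

\begin{definition}\label{def:path}
An edge path with successive vertices $v_0,\dots,v_m$ (repetitions allowed) is an {\em $f$-tame path} if $v_0=*$, $v_m\in\bo\dd$, and
\[
h(v_i)\le f(h(v_j))\quad\text{whenever } i\le j.
\]
The diagram is {\em $f$-covered} if every vertex lies on an $f$-tame path.
\end{definition}

The second is easy to turn into a homotopy. Let $T$ be a spanning tree of $\dd^1$, and for $x\in T$ let $[*,x]$ be the arc in $T$ from $*$ to $x$. An edge $e$ outside $T$ lies on a unique simple cycle $C_e$ of $T\cup e$, and this cycle bounds a closed disk $D_e\subseteq\dd$. The interior of $D_e$ misses $\bo\dd$, so
\begin{equation}\label{eq:jordan}
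\text{every path from a point of $D_e$ to a point of $\bo\dd$ meets $C_e$.}
\end{equation}
For an edge $e$ of $T$, put $D_e:=\emptyset$.

\begin{definition}
The {\em icicle} and the {\em level} of an edge $e$ with endpoints $x$ and $y$ are
\[
I_e:=[*,x]\cup[*,y]\cup D_e\qquad\text{and}\qquad |e|:=\max\{h(x),h(y)\}.
\]
The tree $T$ is {\em $f$-tame} if $h(v)\le f(|e|)$ for every edge $e$ of $\dd$ and every vertex $v$ of $I_e$.
\end{definition}

Note that $I_e$ is a subcomplex containing $e$, whether or not $e$ lies in $T$.

\begin{proposition}\label{prop:views}
Let $\dd$ be a van Kampen diagram, with either height.
\begin{enumerate}
\item If $\dd$ has an $f$-tame van Kampen homotopy, then it is $f^+$-covered.
\item If $\dd$ is $f$-covered, then it has an $f$-tame spanning tree.
\item If $\dd$ has an $f$-tame spanning tree, then it has an $f^+$-tame van Kampen homotopy.
\end{enumerate}
\end{proposition}

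\begin{proof}
We may assume that $\dd$ is not a single point.

\smallskip

\noindent{\em (1) From a homotopy to paths.}
Let $\Psi$ be the homotopy and let $v$ be a vertex. Then $v$ lies on one of the paths $\gamma=\Psi(p,\cdot)$. This is clear if $v\in\bo\dd$. Otherwise the boundary circuit winds once around $v$, and $\Psi$ contracts that circuit.

The closed cells containing a given point form a neighborhood of it. So by compactness there are times $0=t_0<\dots<t_m=1$ such that $v$ is one of the points $x_i:=\gamma(t_i)$, and each pair $x_{i-1},x_i$ lies in a closed cell $c_i$. Choose a vertex $y_i$ of the smallest closed cell containing $x_i$, and join $y_{i-1}$ to $y_i$ by an edge path in $c_i$. The concatenation of these paths starts at $*$, visits $v$, and ends in $\bo\dd$. If $y\in c_i$ and $z\in c_j$ with $i\le j$, then $t_{i-1}<t_j$, and \eqref{eq:cell} gives
\[
h(y)\le h(x_{i-1})+\zeta\le f(h(x_j))+\zeta\le f^+(h(z)).
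\]

\smallskip

\noindent{\em (2) From paths to a tree.}
For $r=0,1,2,\dots$ in turn, choose a maximal forest $T_r$ in the subgraph induced by the vertices of height at most $r$, each forest containing the previous one. Their union $T$ is a spanning tree with the following property: if some edge path joining two vertices stays at height at most $r$, then so does the arc joining them in $T$.

Let $e$ be an edge and $x$ an endpoint of $e$. A tame path through $x$ joins $*$ to $x$ at height at most $f(h(x))\le f(|e|)$. Hence the vertices of $[*,x]$ obey the same bound.

It remains to consider a vertex $v$ of $D_e$, where $e$ is not in $T$. The edge $e$ joins its endpoints at height at most $|e|$, so all of $C_e$ has height at most $|e|$. By \eqref{eq:jordan}, a tame path through $v$ visits a vertex $z$ of $C_e$ at or after $v$. Thus $h(v)\le f(h(z))\le f(|e|)$.

\smallskip

\noindent{\em (3) From a tree to a homotopy} (compare~\cite[Section~4]{Ha}).
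We first collapse $\dd$ onto the given tree $T$. Suppose that $\dd$ has been collapsed to a subcomplex $K\supseteq T$ that still has a 2-cell. Since $T$ does not separate the plane, some edge $e'$ outside $T$ has a 2-cell $\sigma$ of $K$ on exactly one side. As $K$ is contractible and contains $C_{e'}$, it contains $D_{e'}$. Therefore
\begin{equation}\label{eq:inside}
\sigma\subseteq D_{e'}.
\end{equation}
Collapse $\sigma$ by pushing $e'$ across its interior onto the rest of its boundary. When no 2-cells are left, the remaining complex is a tree containing $T$, and so equals $T$. Finish by sliding each point $x\in T$ along $[*,x]$ to $*$.

This contraction of $\dd$ fixes $*$ and keeps vertices in $T$. Restricting it to $\bo\dd$ and reversing time gives a van Kampen homotopy $\Psi$.

We claim that during the contraction, {\em a point that has reached an icicle $I_e$ never leaves it.} During the collapse of $\sigma$ through $e'$, a point is in motion only while it lies in the open edge $e'$ or the open cell $\sigma$. If such a point is in $I_e$, then it is in $D_e\setminus T$, so either it is interior to $D_e$ or $e'=e$. In the first case $\sigma\subseteq D_e$, and in the second the same holds by \eqref{eq:inside}. So the point stays in $I_e$. During the final slide, a point of $D_e$ remains in $D_e$ until it meets $C_e$, as it must by \eqref{eq:jordan}. It is then on one of the two arcs of $T$ from $*$ to the endpoints of $e$, and points of those arcs stay on them. This proves the claim.

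Now let $x=\Psi(p,t)$ and $y=\Psi(p,s)$ with $s<t$. If $x\in\dd^1$, let $e$ be an edge containing $x$. Otherwise let $e$ be the edge through which the 2-cell containing $x$ was collapsed. Then $x\in I_e$, by \eqref{eq:inside} in the second case, and $|e|\le h(x)+\zeta$. By the claim $y\in I_e$, so $y$ shares a closed cell with a vertex of $I_e$. Hence $h(y)\le f(|e|)+\zeta\le f^+(h(x))$.
\end{proof}

\section{Quasi-isometry invariance}\label{sec:qi}

We will need to substitute diagrams for 2-cells. To do this within the plane, we temporarily allow {\em blank} edges, labeled by the empty word. A {\em padded diagram} is defined like a van Kampen diagram, except that blank edges are permitted, and a bounded face may read either a relator or a word $bb^{-1}$ with $b$ a generator. Its vertices have intrinsic and extrinsic heights as before: a blank edge has length 1, and its ends represent the same group element. Heights of adjacent vertices still differ by at most 1, and Definition~\ref{def:path} applies unchanged.

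To {\em pad} a face reading a word $x$ with a van Kampen diagram $D$ for $x$, draw $D$ in the interior of the face, and join each corner of the face to the corresponding corner of the boundary circuit of $D$ by a blank edge. The face is thereby cut into the faces of $D$ and $l(x)$ quadrilaterals, each reading a word $bb^{-1}$.

The first of our two lemmas inserts detours into tame paths, and the second cuts loops out of them.

\begin{lemma}\label{lem:detour}
Let $\dd$ and $\Lambda$ be padded diagrams, possibly for different groups, with heights $h$ and $h'$, such that $\Lambda^1$ contains a subdivision of $\dd^1$. Let $C\ge1$ be an integer such that, with distances taken in $\Lambda^1$:
\begin{enumerate}
\item[(i)] each edge of $\dd$ is divided into at most $C$ edges, and each vertex of $\Lambda$ is within $C$ of a vertex of $\dd$;
\item[(ii)] the two basepoints are within $C$ of each other, and each vertex of $\bo\dd$ is within $C$ of $\bo\Lambda$;
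\item[(iii)] $h'\le Ch+C$ and $h\le Ch'+C$ on the vertices of $\dd$.
\end{enumerate}
If $\dd$ is $f$-covered, then $\Lambda$ is $g$-covered, where $g(n)=Cf(Cn+C^2+C)+2C$.
\end{lemma}

\begin{proof}
Given a vertex $v'$ of $\Lambda$, choose a vertex $v$ of $\dd$ within $C$ of it, and an $f$-tame path $v_0,\dots,v_m$ in $\dd$ through $v$. View this path in $\Lambda$. Using paths of length at most $C$, extend it back to the basepoint of $\Lambda$, insert a round trip from $v$ to $v'$, and extend it forward to $\bo\Lambda$. If $y$ occurs no later than $z$ on the new path, then $y$ and $z$ are within $C$ of vertices $v_i$ and $v_j$ with $i\le j$. Hence
\[
h'(y)\le Ch(v_i)+2C\le Cf(h(v_j))+2C
\quad\text{and}\quad
h(v_j)\le C(h'(z)+C)+C,
\]
and so $h'(y)\le g(h'(z))$.
\end{proof}

\begin{lemma}\label{lem:unpad}
A padded diagram for a nonempty word $w$ can be turned into a van Kampen diagram for $w$, over the same presentation, by moves that
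\begin{enumerate}
\item[(a)] preserve the property of being $f$-covered for the extrinsic height, and
\item[(b)] may merge or discard vertices, but create none, and increase the intrinsic height of none.
\end{enumerate}
\end{lemma}

\begin{proof}
Remove the blank edges one at a time. If a blank edge has distinct ends, contract it. If it is a loop at a vertex $z$, erase the loop and everything it encloses, keeping $z$. Either move leaves a connected plane graph. The words read by the surviving faces, including the outer one, are unchanged, as are the group elements at the surviving vertices.

A contraction carries tame paths to tame paths. When a loop is erased, neither end of a tame path is enclosed by it, and the path can enter and leave the enclosed region only at $z$. Cutting out these excursions passes to a subsequence of its vertices. The result is therefore a tame path, and it visits all the surviving vertices that it visited before. Applying the same operations to shortest paths from $*$ proves (b) for these moves.

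When no blank edges remain, a bounded face reading $bb^{-1}$ lies between two edges with the same label and the same ends. (They are distinct, since otherwise the graph would be a single edge, with no bounded face.) Delete one of them and reroute paths through the other. This removes the face, and changes no other face label and no height. After finitely many such deletions, every bounded face reads a relator.
\end{proof}

\begin{theorem}\label{thm:qi}
Let $G$ and $H$ be quasi-isometric groups with finite presentations $\pp$ and $\pp'$.
\begin{enumerate}
\item If $(G,\pp)$ satisfies an intrinsic tame filling inequality for $f$, then for all sufficiently large $L$, the pair $(H,\pp'_L)$ satisfies one for a function Lipschitz equivalent to $f$.
\item If $(G,\pp)$ satisfies an extrinsic tame filling inequality for $f$, then $(H,\pp')$ satisfies one for a function Lipschitz equivalent to $f$.
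\end{enumerate}
\end{theorem}

\begin{proof}
Choose maps $\phi:G\ra H$ and $\theta:H\ra G$ and an integer $k\ge1$ such that each map sends points at distance $d$ to points at distance at most $kd+k$, and both composites move every point by at most $k$. After enlarging $k$, we may assume that both maps preserve the identity. Fix an integer $L\ge\max\{2k\zeta,(2k+1)^2\}$, where $\zeta$ is the constant for $\pp$.

Let $w=b_1\cdots b_n$ be a null word for $H$. The empty word is filled by a point, so assume $n>0$. Let $w_i\in H$ be the element represented by $b_1\cdots b_i$.

\smallskip

{\em Step I. A diagram over $\pp'_L$, for either height.}
Choose a word $u_i$ of length at most $2k$ leading from $\theta(w_{i-1})$ to $\theta(w_i)$. The word $u_1\cdots u_n$ is null in $G$, so by hypothesis and Proposition~\ref{prop:views}(1) it has an $f^+$-covered diagram $\dd$.

Draw a circle around $\dd$, with vertices $x_0,\dots,x_{n-1}$, reading $w$ from $x_0$. Cut the annulus between the circle and $\dd$ into $n$ faces by spokes, the $i$-th spoke joining $x_i$ to the corner of the boundary circuit of $\dd$ reached after $u_1\cdots u_i$. Assign the element $w_i$ to $x_i$, and the element $\phi(\pi_\dd(v))$ to each vertex $v$ of $\dd$.

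The elements at the two ends of a spoke, or of an edge of $\dd$, are at most $2k$ apart in $H$. Subdivide each such edge, and label it by a nonempty word of length at most $2k$ leading from one element to the other (use $b_1b_1^{-1}$ if they coincide). All faces now read nonempty null words for $H$. These have length at most $2k\zeta$ for the faces of $\dd$, and at most $1+2(2k)+(2k)^2$ for those of the annulus. So we have a van Kampen diagram $\Lambda_w$ for $w$ over $\pp'_L$, based at $x_0$.

Conditions (i) and (ii) of Lemma~\ref{lem:detour} hold for $\dd$ and $\Lambda_w$ with $C=L$; note that each vertex of $\bo\dd$ lies on a face of the annulus. We check (iii). For the extrinsic heights, the choice of $k$ gives $h'\le kh+k$ and $h\le kh'+2k$. For the intrinsic heights, following the spoke from $x_0$ and then a path in $\dd$ gives $h'\le 2kh+2k$. In the other direction, retract the vertices of $\Lambda_w$ onto those of $\dd$, sending each spoke to its end in $\dd$ and each other new vertex to an end of the edge that it subdivides. This takes $x_0$ to $*$, and adjacent vertices to vertices at most $2k$ apart in $\dd^1$. Thus $h\le 2kh'$.

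Hence $\Lambda_w$ is $g$-covered, for a rescaling $g$ of $f$ that does not depend on $w$. Parts (2) and (3) of Proposition~\ref{prop:views} now prove statement (1).

\smallskip

{\em Step II. A diagram over $\pp'$, for the extrinsic height.}
Fix a van Kampen diagram over $\pp'$ for each of the finitely many null words of length at most $L$, and let $M$ bound their numbers of edges. Pad every bounded face of $\Lambda_w$ with one of these diagrams. The result is a padded diagram for $w$ over $\pp'$. Each of its vertices is within $M+1$ of a vertex of $\Lambda_w$, and the boundary and the extrinsic heights of the old vertices have not changed.

By Lemma~\ref{lem:detour} with $C=M+1$, this diagram is $g'$-covered, for a rescaling $g'$ of $f$ that does not depend on $w$. Lemma~\ref{lem:unpad}(a) gives a $g'$-covered van Kampen diagram for $w$ over $\pp'$. Parts (2) and (3) of Proposition~\ref{prop:views} now prove statement (2).
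\end{proof}

\section{Further applications}\label{sec:apps}

\subsection{Intrinsic diameter and the added relators}

Let $\delta$ be the intrinsic diameter function of a finite presentation. That is, $\delta(n)$ is the least number such that every null word of length at most $n$ has a diagram whose vertices all have intrinsic height at most $\delta(n)$. The next theorem is due to Hayes~\cite{Ha}, as is the idea of refilling the disks $D_e$ of a geodesic tree. We shorten the argument by starting from an extremal diagram.

\begin{theorem}[Hayes]\label{thm:hayes}
Every finite presentation satisfies an intrinsic tame filling inequality for $F^+$, where $F(n)=\lceil n\rceil+1+\delta(2\lceil n\rceil+1)$.
\end{theorem}

\begin{proof}
For any diagram, let $N_m$ be the number of vertices of intrinsic height at least $m$. The sequences $(N_m)$ are eventually zero, so comparing them at the last index where they differ is a well-ordering. Given a nonempty null word $w$, choose a diagram $\dd$ for $w$ with least sequence, and a spanning tree $T$ of shortest paths from $*$. By Proposition~\ref{prop:views}(3), it is enough to show that $T$ is $F$-tame.

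If it is not, then for some edge $e$, of level $r$ say, there is a vertex $v\in I_e$ with $h(v)>F(r)$. The arcs of $T$ from $*$ to the ends of $e$ have length at most $r$. So $v$ is interior to $D_e$, and $C_e$ has length at most $2r+1$. Erase the interior of $D_e$, and pad the resulting face with a diagram whose vertices are within $\delta(2r+1)$ of its own basepoint. The new vertices have height at most $F(r)$.

The heights of the surviving old vertices do not increase. Indeed, their arcs to $*$ in $T$ avoid the interior of $D_e$, because the arc of $T$ between two vertices of $C_e$ lies in $C_e$. Thus $N_m$ has not increased for any $m\ge h(v)$, and it has decreased for $m=h(v)$. By Lemma~\ref{lem:unpad}(b), the same is true for some van Kampen diagram for $w$. This contradicts the choice of $\dd$.
\end{proof}

\begin{corollary}
Theorem~\ref{thm:qi}(1) also holds with $\pp'$ in place of $\pp'_L$.
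\end{corollary}

\begin{proof}
The diagrams $\Lambda_w$ of Step~I are $g$-covered for the intrinsic height, so their vertices have height at most $g(l(w))$. By Lemma~\ref{lem:unpad}(b), the construction in Step~II raises the largest height by at most $M+1$. Hence the diameter function of $\pp'$ satisfies $\delta(n)\le g(n)+M+1$.

If the heights in the diagrams $\Lambda_w$ are uniformly bounded, then so are those in the diagrams of Step~II, and Proposition~\ref{prop:views}(3) gives a tame filling inequality for a constant function. Otherwise every $n\in\N$ occurs as the height of a vertex, and the case $i=j$ of Definition~\ref{def:path} gives $n\le g(n)$. The function in Theorem~\ref{thm:hayes} then satisfies $F(n)\le 2g(2n+3)+M+2$. In both cases we have a tame filling inequality for a function bounded above by a rescaling of $f$, and hence for that rescaling.
\end{proof}

\subsection{Stackable groups}

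We recall the definition from~\cite{BH1}. Let $\{y_g\mid g\in G\}$ be normal forms over $A$, with $y_\ep$ empty. The directed edge of the Cayley graph labeled $a$ from $g$ to $ga$ is {\em degenerate} if $y_{ga}=y_ga$ or $y_g=y_{ga}a^{-1}$ as words, and {\em recursive} otherwise. The group is {\em stackable} if, for some such choice, there is a well-founded strict partial order on the recursive edges with the following property. For each recursive edge $e$ there is a path $c(e)$ of uniformly bounded length, from the start of $e$ to its end, all of whose edges are degenerate or smaller than $e$.

The finitely many labels of the loops $c(e)e^{-1}$, symmetrized, are the relators of the {\em stacking presentation}. The group is {\em algorithmically stackable} if, from $a$ and a word for $g$, one can decide whether the edge $e$ is recursive, and if so compute the label of $c(e)$. The diagrams in the next proof are those of~\cite{BH1}; Proposition~\ref{prop:views}(3) replaces the recursive construction and analysis of homotopies given there.

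\begin{theorem}[Brittenham and Hermiller]
A stackable group, with its stacking presentation, satisfies intrinsic and extrinsic tame filling inequalities for a finite-valued function. If the group is algorithmically stackable, this function can be taken to be recursive.
\end{theorem}

\begin{proof}
By well-founded induction, the ends of every edge are joined by a path of degenerate edges. Hence such a path joins $\ep$ to any element. Along a degenerate edge the normal form gains or loses a last letter, so prefixes of normal forms are normal forms. In particular, normal forms label simple paths.

Define a {\em fan} for a path labeled $x$ from $g$ to $g'$ to be a diagram for $y_gxy_{g'}^{-1}$, together with a spanning tree containing its two sides $y_g$ and $y_{g'}$. Fans for consecutive paths can be glued along their common side, which is an arc in both trees, to give a fan for the concatenation. For a degenerate edge $e$, let the fan $\dd_e$ be a segment labeled by the longer of the two normal forms. For a recursive edge $e$, define $\dd_e$ inductively: glue the fans of the edges of $c(e)$, and attach a 2-cell along $c(e)$, leaving its one new edge out of the tree. Finally, given a null word $w$, glue the fans of the edges of its loop to get a diagram $\dd$ for $w$ with a spanning tree $T$.

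Let $F(n)$ be the largest intrinsic height of a vertex in the finitely many $\dd_e$ for which both ends of $e$ are within $n$ of $\ep$, with $F(n)=0$ if there are none. This function is recursive in the algorithmically stackable case.

Each edge $\hat e$ of $\dd$ lies, together with the arcs of $T$ from $*$ to its ends, in an embedded copy of $\dd_e$ based at $*$, where $e$ is $\pi_\dd(\hat e)$ with one of its directions. For $\hat e$ outside $T$, this is the fan in which $\hat e$ was created. For $\hat e$ in $T$, it is an initial segment of a normal form path. The copy is contractible, so it contains $I_{\hat e}$. For either height, the ends of $e$ are within $|\hat e|$ of $\ep$, and the height in $\dd$ of a vertex of the copy is at most its intrinsic height in $\dd_e$. Thus $T$ is $F$-tame for both heights, and Proposition~\ref{prop:views}(3) gives both inequalities for $F^+$.
\end{proof}

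\begin{thebibliography}{99}

\bibitem{Al} J.~M.~Alonso, {\em In\'egalit\'es isop\'erim\'etriques et quasi-isom\'etries}, C.~R. Acad. Sci. Paris S\'er.~I Math. {\bf 311} (1990), 761--764.

\bibitem{BR} M.~R.~Bridson and T.~R.~Riley, {\em Extrinsic versus intrinsic diameter for Riemannian filling-discs and van Kampen diagrams}, J. Differential Geom. {\bf 82} (2009), 115--154.

\bibitem{BH1} M.~Brittenham and S.~Hermiller, {\em Stackable groups, tame filling invariants, and algorithmic properties of groups}, arXiv:1109.6309.

\bibitem{BH2} M.~Brittenham and S.~Hermiller, {\em Tame filling invariants for groups}, Internat. J. Algebra Comput. {\bf 25} (2015), 813--854; arXiv:1410.2669.

\bibitem{Ge} S.~M.~Gersten, {\em Isoperimetric and isodiametric functions of finite presentations}, Geometric Group Theory, Vol.~1, London Math. Soc. Lecture Note Ser. {\bf 181}, Cambridge Univ. Press, 1993, 79--96.

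\bibitem{Ha} A.~Hayes, {\em Intrinsic tame filling functions are equivalent to intrinsic diameter functions}, arXiv:2103.11507.

\bibitem{HM} S.~Hermiller and J.~Meier, {\em Measuring the tameness of almost convex groups}, Trans. Amer. Math. Soc. {\bf 353} (2001), 943--962.

\bibitem{Kr} J.~B.~Kruskal, {\em On the shortest spanning subtree of a graph and the traveling salesman problem}, Proc. Amer. Math. Soc. {\bf 7} (1956), 48--50.

\bibitem{LS} R.~C.~Lyndon and P.~E.~Schupp, {\em Combinatorial Group Theory}, Springer, 1977.

\bibitem{MT} M.~L.~Mihalik and S.~T.~Tschantz, {\em Tame combings of groups}, Trans. Amer. Math. Soc. {\bf 349} (1997), 4251--4264.

\bibitem{Ol} A.~Yu.~Ol'shanskii, {\em Geometry of Defining Relations in Groups}, Kluwer, 1991.

\end{thebibliography}

\end{document}
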